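\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\M{\mathcal{M}}
\def\G{\mathcal{G}}
\DeclareMathOperator{\vv}{Var}
\DeclareMathOperator{\Log}{Log}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\allowdisplaybreaks

\begin{document}

\title[Bernstein's inequality without loss]
{Bernstein's inequality without loss for sums of weakly dependent time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Bernstein's inequality for bounded $\varphi$-weakly dependent time series with the exact variance of the sum, the Gaussian constant $\sqrt2$, and a linear term governed by the sum of the dependence coefficients. For summable coefficients no loss remains, however small the variance. This answers a question of Wintenberger. For every rate of decay, summable or not, we show that the linear term has the optimal order. The proof rests on a multiscale analysis of conditional Laplace transforms in the complex plane.
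\end{abstract}

\section{Introduction}

This paper determines the form that Bernstein's inequality takes under $\varphi$-weak dependence. Let $(X_1,\ldots,X_n)$ be a stationary sample and let $f$ take values in $[-1/2,1/2]$, with $\E f(X_1)=0$. Write $S(f)=\sum_{i=1}^nf(X_i)$ and $\sigma_k^2(f)=k^{-1}\vv(\sum_{i=1}^kf(X_i))$. For independent observations one has, see \cite{Bennett},
\begin{equation}\label{iid}
\P\Big(S(f)\ge\sqrt{2\vv(S(f))\,x}+x/6\Big)\le e^{-x}\quad\text{for all }x>0.
\end{equation}
The first term is the one predicted by the central limit theorem. The second depends neither on $n$ nor on the variance. This matters in statistics, where $f$ often changes with $n$ and its variance tends to zero.

For Markov chains, versions of \eqref{iid} have been derived from a spectral gap \cite{Lezaud,Paulin,JSF}, from positive curvature \cite{JO} and, recently, from resolvent estimates \cite{Zhu}. In general they replace $\vv(S(f))$ by a larger proxy. Regeneration gives the asymptotic variance up to a constant, with a factor $\ln n$ in the linear term that is unavoidable under geometric ergodicity alone \cite{Adamczak,Lemanczyk}. Bounds led by the asymptotic variance and explicit in the mixing time are given in \cite{DMNSS}.

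Without the Markov property, Samson \cite{Samson} obtains \eqref{iid} up to constants for uniformly mixing sequences with $\sum\sqrt{\phi_r}<\infty$. Under strong mixing or covariance conditions, the known bounds lose logarithmic factors or contain a higher power of $x$ \cite{MPR,DN}. Powers of $\ln n$ also appear in the inequalities of Hang and Steinwart \cite{HS} and of Yuan and Dette \cite{YD} for geometrically $\mathcal C$-mixing processes. Fan \cite{Fan} gives a bound in terms of a block length and of the conditional means and variances of the blocks. Jirak \cite{Jirak1,Jirak2} has recently established optimal Berry--Esseen and Cram\'er type estimates under weak dependence.

The closest work is that of Wintenberger \cite{W}, whose setting we keep. The dependence is measured by a non-increasing sequence $(\delta_r)$ that bounds the $\varphi$-coefficients of blocks, see \eqref{MC} below. This covers non-mixing processes such as expanding maps. Theorem 3.1 of \cite{W} reads
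\begin{equation}\label{Wint}
\P\Big(S(f)\ge5.8\sqrt{n\overline\sigma^2_{k^*}(f)\,x}+1.5\,k^*x\Big)\le e^{-x},
\end{equation}
where $\overline\sigma_k^2(f)=\max_{k\le j\le n}\sigma_j^2(f)$ and $k^*=\min\{k:k\delta_k\le\overline\sigma_k^2(f)\}$. As the variance tends to zero, $k^*$ tends to infinity, even for geometric coefficients. Whether this loss can be reduced outside uniform mixing is left open in \cite{W}.

We show that it can be removed, and that the Gaussian term can be made exact at the same time. Put $\Delta_k=1+\delta_1+\cdots+\delta_k$. Under the hypothesis of \cite{W}, there is a universal constant $C$ such that
\begin{equation}\label{intro}
\P\Big(S(f)\ge\sqrt{2\vv(S(f))\,x}+C\Delta_nx\Big)\le e^{-x}\quad\text{for all }x>0.
\end{equation}
For $1\le x\le n$ one may also replace $\vv(S(f))$ by $n\sigma_k^2(f)$ and $\Delta_n$ by $\Delta_k$, with $k=\lceil n/x\rceil$. We prove that this last bound has the optimal order for every sequence $(\delta_r)$. In particular, a Bernstein inequality with constants depending only on $(\delta_r)$ holds if and only if $\sum\delta_r<\infty$.

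The proof of \eqref{Wint} uses blocks so short that $t$ times their sum is bounded, $t$ being the parameter of the Laplace transform. We use much longer blocks, for which $t$ times the standard deviation is bounded. A John--Nirenberg argument gives them conditional exponential moments. The main difficulty is that the hypothesis controls only Lipschitz functions of a block, and hence its Laplace transform only on the imaginary axis. We show that the logarithm of this transform is close to a cubic polynomial, which carries the estimate over to the real axis.

Section \ref{prel} introduces the dependence conditions. The results are stated in Section \ref{dev} and illustrated in Section \ref{ex}. All the proofs are in Section \ref{pf}.

\section{Preliminaries: weak dependence coefficients and coupling}\label{prel}

Let $(X_1,\ldots,X_n)$ be a segment of a strictly stationary process, which may depend on $n$, with values in a metric space $(\mathcal X,d)$. Set $\M_j=\sigma(X_1,\ldots,X_j)$, the trivial $\sigma$-algebra if $j\le0$, and write $\E_j=\E(\,\cdot\mid\M_j)$. Throughout, $1\ge\delta_1\ge\delta_2\ge\cdots\ge0$ and
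\[
\Delta_k=1+\delta_1+\cdots+\delta_k,\qquad\Delta_\infty=\sup_k\Delta_k.
\]

\subsection{The $\varphi$-coefficients}
These coefficients go back to Rio \cite{Rio}, see also \cite{DP}. We use the version of \cite{W}.

\begin{dfn}
Let $\mathcal F_r$ be the set of functions $\mathcal X^r\to[-1/2,1/2]$ that are $1$-Lipschitz for the metric $r^{-1}\sum_{i=1}^rd(x_i,y_i)$. For a $\sigma$-algebra $\M$ and a random element $X$ of $\mathcal X^r$, set
\[
\varphi(\M,X)=\sup_{F\in\mathcal F_r}\|\E(F(X)\mid\M)-\E F(X)\|_\infty.
\]
\end{dfn}

The hypothesis of \eqref{Wint} is that $f\in\mathcal F_1$ and
\begin{equation}\label{MC}
\varphi\big(\M_j,(X_{j+r},\ldots,X_{j+2r-1})\big)\le\delta_r\quad\text{for }r\ge1,\ 1\le j\le n-2r+1.
\end{equation}
Since $\varphi\le1$, assuming $\delta_1\le1$ is no restriction.

\subsection{A condition on sums over blocks}
We need less than \eqref{MC}. Fix a measurable $f:\mathcal X\to[-1/2,1/2]$ with $\E f(X_1)=0$. Put $Y_i=f(X_i)$ for $1\le i\le n$ and $Y_i=0$ for $i\le0$. An \emph{interval} is a set $J=(u,v]=\{u+1,\ldots,v\}$ with $v\le n$, and $S_J=\sum_{i\in J}Y_i$. Our standing assumption is that, for every interval $J=(u,u+r]$ and every $1$-Lipschitz $g:\R\to\R$,
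\begin{equation}\label{H}
\|\E_{u-r}\,g(S_J)-\E g(S_J)\|_\infty\le r\delta_r.
\end{equation}
By the tower property, the same bound then holds with any $\E_j$, $j\le u-r$.

\emph{Condition \eqref{MC} implies \eqref{H} for every centered $f\in\mathcal F_1$.} Indeed, there is nothing to prove if $u\le r$. Otherwise apply \eqref{MC} with $j=u-r+1$ to the function $r^{-1}(g(\sum_if(x_i))-g(0))$, which belongs to $\mathcal F_r$.

\subsection{Coupling schemes}
Suppose that for each $j$ there is a copy $(X^*_t)_{t>j}$ of $(X_t)_{t>j}$, independent of $\M_j$, such that
\begin{equation}\label{coupling}
\E_j|f(X_{j+r})-f(X^*_{j+r})|\le\delta_r\quad\text{a.s., for all }r\ge1.
\end{equation}
Summing over $J$ gives \eqref{H}, with no regularity assumption on $f$. In the same way, $\E_j\,d(X_{j+r},X^*_{j+r})\le\delta_r$ gives \eqref{MC}.

\section{Deviation inequalities around the mean}\label{dev}

\subsection{Bernstein's inequality}

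\begin{thm}\label{main}
There is a universal constant $C$ with the following property. Assume \eqref{H}, for instance \eqref{MC} with $f\in\mathcal F_1$ centered. Then for all $x>0$,
\begin{equation}\label{B1}
\P\Big(S(f)\ge\sqrt{2\vv(S(f))\,x}+C\Delta_nx\Big)\le e^{-x}.
\end{equation}
Moreover, for all $x>0$ and $1\le k\le n$,
\begin{equation}\label{B2}
\P\Big(S(f)\ge\sqrt{2n\sigma_k^2(f)\,x}+C\Delta_k\max(x,n/k)\Big)\le e^{-x}.
\end{equation}
\end{thm}

It follows from a two-sided estimate of the Laplace transform.

\begin{thm}\label{laplace}
There are universal constants $c,C>0$ such that, under \eqref{H}, for all $1\le k\le n$ and all real $t$ with $|t|\le c/\Delta_k$,
\[
\Big|\ln\E e^{tS(f)}-\frac{n\sigma_k^2(f)\,t^2}2\Big|\le C\Delta_k|t|\Big(n\sigma_k^2(f)\,t^2+\frac nk\Big).
\]
\end{thm}

Both theorems are proved in Subsection \ref{pfmain}.

\subsection{The variance terms}
The next proposition, proved in Subsection \ref{pfvar}, compares the variances at different scales.

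\begin{prop}\label{var}
Under \eqref{H}, for $1\le m\le k\le n$,
\[
|\sigma_m(f)-\sigma_k(f)|\le\frac{18\Delta_k}{\sqrt m}\qquad\text{and}\qquad\sigma_k(f)\le2\Delta_k.
\]
\end{prop}

Suppose that one process satisfies \eqref{H} for all $n$, with $\Delta_\infty<\infty$. Then $\sigma_n(f)$ has a limit $\sigma(f)$, and $|\sigma_n(f)-\sigma(f)|\le18\Delta_\infty/\sqrt n$. With another universal constant, \eqref{B1} gives
\[
\P\Big(S(f)\ge\sqrt{2n\sigma^2(f)\,x}+C\Delta_\infty x\Big)\le e^{-x}\quad\text{for all }n\ge1,\ x\ge1.
\]
The degenerate case $\sigma(f)=0$ is included.

\subsection{Optimality}
For $1\le x\le n$, the choice $k=\lceil n/x\rceil$ in \eqref{B2} gives the linear term $C\Delta_{\lceil n/x\rceil}x$. Its order cannot be improved, even at the price of a larger Gaussian term.

\begin{thm}\label{lower}
For every $A\ge1$ there is $\beta>0$ with the following property. For every non-increasing sequence $(\delta_r)$ in $[0,1]$, every $n$ and every $x\in[\beta,n]$, there is a centered stationary process in $\mathcal X=[-1/2,1/2]$ that satisfies \eqref{MC} and for which, $f$ being the identity,
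\[
\P\Big(S(f)\ge A\sqrt{nx\sup\nolimits_j\sigma_j^2(f)}+\frac{\Delta_{\lceil n/x\rceil}\,x}{8\beta}\Big)>e^{-x}.
\]
\end{thm}

The proof is in Subsection \ref{pflower}. Taking $x=\beta$ and $n\to\infty$, and using \eqref{B1} for the converse, we obtain a characterization.

\begin{cor}
Fix $(\delta_r)$. There exist constants $A,B$ such that
\[
\P\Big(S(f)\ge A\sqrt{\vv(S(f))\,x}+Bx\Big)\le e^{-x}
\]
for all $x>0$, all samples satisfying \eqref{MC} and all centered $f\in\mathcal F_1$, if and only if $\sum\delta_r<\infty$. In that case one can take $A=\sqrt2$ and $B=C\Delta_\infty$.
\end{cor}

The constant $\sqrt2$ is optimal as well. Let the sample and $f$ depend on $n$, and let $x_n\to\infty$ with $x_n\Delta_n^2=o(\vv(S(f)))$. Theorem \ref{laplace} with $k=n$ and the G\"artner--Ellis theorem give
\[
x_n^{-1}\ln\P\Big(S(f)\ge a\sqrt{\vv(S(f))\,x_n}\Big)\to-a^2/2\quad\text{for all }a>0.
\]
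For a fixed stationary sequence, moderate deviation principles of this kind are due to Dedecker {\it et al.} \cite{DMPU}.

\subsection{Remarks on Theorem \ref{main}}
Let us compare the coefficient of $x$ with the one in \eqref{Wint}, when the variances $\sigma^2_k(f)$ are all of a small order $s$.
\begin{itemize}
\item If $\delta_r=\rho^r$ with $0<\rho<1$, then $k^*$ grows like $\ln(1/s)$, while $\Delta_n\le1/(1-\rho)$.
\item If $\delta_r=r^{-a}$ with $a>1$, then $k^*$ grows like $s^{-1/(a-1)}$, while $\Delta_n\le2+1/(a-1)$.
\item If $\delta_r=r^{-a}$ with $0<a\le1$, the optimal coefficient is of order $1+\ln(n/x)$ for $a=1$, and $(n/x)^{1-a}$ for $a<1$.
\end{itemize}

When $r\delta_r$ is non-increasing, \eqref{B2} contains \eqref{Wint} up to constants for $x\ge1$. Indeed, for $r\ge k^*$ we have $r\delta_r\le\min(k^*,\overline\sigma_{k^*}^2(f))\le\overline\sigma_{k^*}(f)\sqrt r$. Hence $\Delta_{k^*}\le 2k^*$ and $\Delta_k\le2k^*+2\overline\sigma_{k^*}(f)\sqrt k$, and one takes $k=\max(k^*,\lceil n/x\rceil)$.

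We have not tried to optimize $C$, and the value given by the proof is very large. For a given sample of moderate size, \eqref{Wint} may therefore be numerically better. Note also that \eqref{H} concerns a block of future observations. Conditions on a single future observation, as in \cite{HS,YD}, are not covered in general.

\section{Examples}\label{ex}

\subsection{Dynamical systems}
Let $X_t=(X_{t-1}+\xi_t)/2$ be stationary, with $(\xi_t)$ iid and uniform on $\{0,1\}$. Read backwards, this is an orbit of the doubling map, and it is not strongly mixing. Let $f$ have total variation $T$. Restart the recursion at time $j$ from an independent uniform variable, keeping the later innovations. Then $X_{j+r}$ and $X_{j+r}^*$ lie in the same dyadic interval of length $2^{-r}$, which is uniformly distributed and independent of $\M_j$. Thus \eqref{coupling} holds with $\delta_r=\min(1,T2^{-r})$, and $\Delta_\infty\le3+\log_2\max(1,T)$.

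For instance, let $N_I$ be the number of visits to an interval $I\subset[0,1]$ up to time $n$. With $f=(\mathbf 1_I-|I|)/2$ we have $T\le1$ and $\Delta_\infty\le2$, so that
\[
\P\Big(N_I-n|I|\ge\sqrt{2\vv(N_I)\,x}+4Cx\Big)\le e^{-x},
\]
however short $I$ is.

\subsection{Contracting Markov chains}
Assume that $d\le1$ and that the kernel of a stationary chain maps bounded $1$-Lipschitz functions to $\kappa$-Lipschitz ones, with $\kappa<1$. Let $f\in\mathcal F_1$. Integrating out the coordinates from the last one, we see that $y\mapsto\E(g(S_J)\mid X_j=y)$ is Lipschitz with constant $\sum_{i\in J}\kappa^{i-j}$. So \eqref{H} holds with $\delta_r=\kappa^r$, and the linear term in \eqref{B1} is at most $Cx/(1-\kappa)$. Neither reversibility nor irreducibility is needed.

\subsection{Bernoulli shifts}
Let $X_t=F(\xi_t,\xi_{t-1},\ldots)$ with iid innovations. Suppose that $d(F(y),F(y'))\le v_r$ whenever $y$ and $y'$ share their first $r$ coordinates, with $(v_r)$ non-increasing. Resampling the innovations up to time $j$ gives \eqref{MC} with $\delta_r=\min(1,v_r)$. So there is no loss as soon as $\sum v_r<\infty$. For such almost sure couplings, Theorem 5.1 of \cite{W} has the constant $2$ in the Gaussian term, and for geometric $v_r$ its coefficient of $x$ grows like $\ln(n/x)$.

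\subsection{Uniformly mixing sequences}
The range of $g(S_J)$ has length at most $|J|$. Hence a $\phi$-mixing sequence satisfies \eqref{H} with $\delta_r=\phi_r$, for every measurable $f$ as above. For sums, the condition $\sum\sqrt{\phi_r}<\infty$ of \cite{Samson} is thus relaxed to $\sum\phi_r<\infty$, with the exact Gaussian term. In particular, consider a stationary Markov chain whose $\tau$-step transition laws are within $1/2$ of each other in total variation. Then $\phi_r\le2^{-\lfloor r/\tau\rfloor}$, and the linear term is at most $2C\tau x$.

\section{Proofs}\label{pf}

In Subsections \ref{pfvar}, \ref{pfexp} and \ref{pfmain} we assume \eqref{H}, fix $k\le n$, and write $\Delta=\Delta_k$ and $\sigma=\sigma_k(f)$. Since $(\delta_r)$ is non-increasing,
\begin{equation}\label{dyadic}
\sum_{p\ge0:\ 2^p\le k}2^p\delta_{2^p}\le2\Delta.
\end{equation}

\subsection{Proof of Proposition \ref{var}}\label{pfvar}
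We begin with a martingale approximation in the manner of Gordin \cite{Gordin}.

\begin{lemma}\label{mean}
If $J=(u,v]$ and $|J|\le k$, then $|\E_uS_J|\le3\Delta$. Consequently the martingale $M_i=\E_iS_J$ satisfies
\begin{equation}\label{mart}
|M_i-S_{(u,i]}|\le3\Delta\quad\text{for }u\le i\le v.
\end{equation}
\end{lemma}

\begin{proof}
Let $r_0=|J|$ and, as long as $r_i\ge2$, let $r_{i+1}=\lceil r_i/2\rceil$. The intervals $(u+r_{i+1},u+r_i]$ partition $J\setminus\{u+1\}$. The $i$-th one has length $s_i=\lfloor r_i/2\rfloor\le r_{i+1}$, so by \eqref{H} it contributes at most $s_i\delta_{s_i}$ to $|\E_uS_J|$. As $s_i\ge r_i/3$, we have $\delta_{s_i}\le\delta_{\lceil j/3\rceil}$ for $r_{i+1}<j\le r_i$. Therefore
\[
|\E_uS_J|\le\frac12+\sum_{j=2}^{|J|}\delta_{\lceil j/3\rceil}\le3\Delta.
\]
Applying this bound to $(i,v]$ gives \eqref{mart}.
\end{proof}

Expanding the square and using the lemma,
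\[
k\sigma^2=\sum_{i=1}^k\E\big(Y_i^2+2Y_i\,\E_iS_{(i,k]}\big)\le k(1/4+3\Delta)\le4k\Delta^2.
\]
This is the second assertion.

For the first, let $M_i=\E_iS_{(0,k]}$ and $\nu(I)=\sum_{i\in I}\E(M_i-M_{i-1})^2$, so that $\nu((0,k])=k\sigma^2$. By \eqref{mart} and stationarity, every interval $I\subset(0,k]$ satisfies
\begin{equation}\label{nu}
\big|\sqrt{\nu(I)}-\sqrt{|I|}\,\sigma_{|I|}(f)\big|\le6\Delta.
\end{equation}
Consider the $k$ cyclic shifts of $(0,m]$ modulo $k$. Each one is an interval or has the form $I=(0,a]\cup(k-m+a,k]$. In the second case, \eqref{nu} shows that the values of $\sqrt\nu$ on $(k-m+a,k]$ and on $(a,m]$ differ by at most $12\Delta$. So the same is true of $\sqrt{\nu(I)}$ and $\sqrt{\nu((0,m])}$. In all cases $|\sqrt{\nu(I)}-\sqrt m\,\sigma_m(f)|\le18\Delta$. The average of $\nu(I)$ over the $k$ shifts is $m\sigma^2$, and it lies between the smallest and the largest value. Hence $\sqrt m\,|\sigma-\sigma_m(f)|\le18\Delta$. \qed

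\subsection{Conditional exponential moments}\label{pfexp}

\begin{lemma}\label{expmom}
There is a universal $C_1\ge2$ such that, for every $J=(u,v]$ with $|J|\le k$,
\[
\E_u\exp\Big(\frac{|S_J|}{C_1(\sigma\sqrt{|J|}+\Delta)}\Big)\le2\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Fix $m\le k$. Let $B^2$ be the supremum of $\|\E_uS_J^2\|_\infty$ over all $J=(u,v]$ with $|J|\le m$. Let $B_0^2$ be the same supremum restricted to lengths that are powers of $2$. Both are finite, and we may assume $B>0$. We first prove that $B$ is at most a universal multiple of $\sigma\sqrt m+\Delta$.

\smallskip
{\it Step 1: reduction to dyadic lengths.}
Let $2^p\le|J|<2^{p+1}$, and put $w=u+2^p$ and $J'=(v-2^p,v]\subset J$. Then
\[
S_J=S_{(u,w]}+(S_{J'}-\E_wS_{J'})+\E_wS_{(w,v]}.
\]
Given $\M_u$, each of the first two terms has $L^2$ norm at most $B_0$. By Lemma \ref{mean},
\begin{equation}\label{BB0}
B\le2B_0+3\Delta.
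\end{equation}

{\it Step 2: truncation.}
Put $\lambda=6B+6\Delta+1/2$ and $\chi(y)=(|y|-\lambda)_+^2$. The function $y^2-\chi(y)$ is $2\lambda$-Lipschitz. We claim that, if $|J|\le m$ and $I_1,I_2,\ldots$ are disjoint subintervals of $J=(u,v]$, then
\begin{equation}\label{trunc}
\sum_i\E_u\chi(S_{I_i})\le B^2/36.
\end{equation}
Let $M_i=\E_iS_J$. For $I=(a,b]\subset J$, let $T$ be the first $i\in I$ with $|S_{(a,i]}|>\lambda-1/2$, and $T=\infty$ if there is none. If $T=\infty$, then $\chi(S_I)=0$. Otherwise $|S_{(a,T]}|\le\lambda$, so that $\chi(S_I)\le S_{(T,b]}^2$, and \eqref{mart} gives $|M_T-M_a|>6B$. Conditioning at time $T$ and then using optional stopping,
\[
\E_u\chi(S_I)\le B^2\,\P(T\le b\mid\M_u)\le\tfrac1{36}\E_u(M_b-M_a)^2.
\]
The increments of $M$ over disjoint intervals are orthogonal, and $\E_u(M_v-M_u)^2\le B^2$. This proves \eqref{trunc}.

\smallskip
{\it Step 3: the conditional second moment.}
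Let $J=(u,u+2^p]$ with $4\le2^p\le m$. Define $\tau_1=2$, $\tau_2=3$ and $\tau_{i+2}=2\tau_i$, and put $t_i=u+\tau_i$. Thus $t_N=u+2^p$ for $N=2p-1$. Let $K_i=(t_{i-1},t_i]$ and $W_i=K_{i-1}\cup K_i$. The lengths of $K_2,K_3,\ldots$ are $1,1,2,2,4,4,\ldots$, and $|W_i|=\tau_{i-2}$. By \eqref{dyadic},
\[
\sum_{i=3}^N|K_{i-1}|\,\delta_{|K_{i-1}|}\le4\Delta,\qquad\sum_{i=3}^N|W_i|\,\delta_{|W_i|}\le5\Delta.
\]
Telescoping the squares $S^2_{(u,t_i]}$ gives
\[
S_J^2=S_{(u,t_2]}^2+\sum_{i=3}^N\Big(S_{W_i}^2-S_{K_{i-1}}^2+2S_{(u,t_{i-2}]}S_{K_i}\Big).
\]
Both $W_i$ and $K_{i-1}$ start after $t_{i-2}$ and have length at most $t_{i-2}-u$. So \eqref{H}, applied to $y^2-\chi(y)$, yields
\begin{align*}
\E_uS_{W_i}^2-\E S_{W_i}^2&\le2\lambda|W_i|\,\delta_{|W_i|}+\E_u\chi(S_{W_i}),\\
\E S_{K_{i-1}}^2-\E_uS_{K_{i-1}}^2&\le2\lambda|K_{i-1}|\,\delta_{|K_{i-1}|}+\E\chi(S_{K_{i-1}}).
\end{align*}
The $W_i$ form two families of disjoint intervals and the $K_{i-1}$ form one. By \eqref{trunc}, the terms in $\chi$ add up to at most $B^2/12$.

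Next, $K_i$ is the union of one or two intervals of length $|K_{i-1}|$. Thus \eqref{H} gives $|\E_{t_{i-2}}S_{K_i}|\le2|K_{i-1}|\delta_{|K_{i-1}|}$, and
\[
\big|\E_u\big(2S_{(u,t_{i-2}]}S_{K_i}\big)\big|\le4B|K_{i-1}|\,\delta_{|K_{i-1}|}.
\]
The same bound holds for the unconditional expectation. Finally, $S^2_{(u,t_2]}\le9/4$, and $\E S_J^2\le(\sigma\sqrt m+18\Delta)^2$ by Proposition \ref{var}. Altogether,
\[
B_0^2\le(\sigma\sqrt m+18\Delta)^2+\tfrac94+18\lambda\Delta+32B\Delta+B^2/12,
\]
the lengths $1$ and $2$ being covered by $S_J^2\le1$. By \eqref{BB0} we have $B^2\le8B_0^2+18\Delta^2$, whence
\[
B^2\le\tfrac23B^2+1120\,B\Delta+C'(\sigma\sqrt m+\Delta)^2
\]
with $C'$ universal. Therefore $B\le C''(\sigma\sqrt m+\Delta)$ with $C''$ universal.

\smallskip
{\it Step 4: exponential moments.}
This step is the classical John--Nirenberg argument, see \cite{Garsia,Le}. Put $\lambda'=4B+3\Delta$ and $\theta=1/(2\lambda'+1)$. Let $\mu<\infty$ be the supremum of $\|\E_ue^{\theta|S_J|}\|_\infty$ over all $J=(u,v]$ with $|J|\le m$. For such a $J$, let $T$ be the first $i\in J$ with $|S_{(u,i]}|>\lambda'$. On $\{T\le v\}$ we have $|S_J|\le\lambda'+1/2+|S_{(T,v]}|$, and $|M_T|>4B$ by \eqref{mart}. Hence $\P(T\le v\mid\M_u)\le1/16$. Conditioning at time $T$ gives $\mu\le e^{1/2}(1+\mu/16)$, so $\mu\le2$. Taking $m=|J|$ proves the lemma.
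\end{proof}

\subsection{The Laplace transform of a long block}
The next proposition is the main step. Dyadic decompositions are standard in normal approximation under dependence, see \cite{DMR,Jirak1}, and a recursion on logarithmic Laplace transforms is used in \cite{MPR}. What we add is the interpolation in Step 3 below, which closes the recursion with no logarithmic factor.

\begin{prop}\label{key}
Let $\varepsilon=2^{-17}$ and let $L\ge0$ be an integer. Let $Z_1,\ldots,Z_{2^L}$ be bounded centered variables adapted to a filtration $(\G_j)_{j\le2^L}$ indexed by integers, and write $Z_J=\sum_{i\in J}Z_i$. Assume that there are $a_0,\ldots,a_L\ge0$ with $\sum a_\ell\le1$ such that, for every nonempty $J=(u,v]\subset(0,2^L]$:
\begin{itemize}
\item[(a)] $\E\big(\exp(|Z_J|/\sqrt{|J|})\mid\G_u\big)\le2$;
\item[(b)] if $|J|=2^\ell$, then $|\E(e^{\mathrm i\theta Z_J}\mid\G_{u-2^\ell})-\E e^{\mathrm i\theta Z_J}|\le a_\ell|\theta|$ for all real $\theta$.
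\end{itemize}
Then for $J=(0,2^L]$ and all real $t$ with $|t|\le\varepsilon2^{-L/2}$,
\[
\Big|\ln\E(e^{tZ_J}\mid\G_0)-\frac{t^2}2\vv(Z_J)\Big|\le1750\,|t|\quad\text{a.s.}
\]
\end{prop}

\begin{proof}
In this proof $\E_j=\E(\,\cdot\mid\G_j)$, and we allow $j=-\infty$, with $\E_{-\infty}=\E$. We use regular conditional distributions, so that $z\mapsto\E_je^{zZ_J}$ is entire. By continuity, the almost sure bounds below hold simultaneously for all $z$.

By convexity, $e^{sy}-1\le s(e^y-1)$ for $0\le s\le1$. So (a) gives, for $J=(u,v]$ and complex $z$,
\begin{equation}\label{small}
\E_j|e^{zZ_J}-1|\le|z|\sqrt{|J|}\quad\text{if }j\le u\text{ and }|z|\sqrt{|J|}\le1.
\end{equation}
Put $\rho_\ell=\varepsilon2^{-\ell/2}$ and $\D_\ell=\{z\in\mathbb C:|z|\le\rho_\ell\}$. Say that $J=(u,u+2^\ell]\subset(0,2^L]$ has \emph{level} $\ell$. For such a $J$ and $j\le u$, the function
\[
H_{j,J}(z)=\Log\E_je^{zZ_J}
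\]
is analytic in a neighborhood of $\D_\ell$, where $\Log$ is the principal branch. We write $H_J=H_{-\infty,J}$. We shall use that
\begin{equation}\label{log}
\tfrac12|\zeta-\zeta'|\le|\Log\zeta-\Log\zeta'|\le2|\zeta-\zeta'|\quad\text{if }|\zeta-1|,|\zeta'-1|\le\tfrac12.
\end{equation}
If $\ell\ge1$, let $J'$ and $J''$ be the left and right halves of $J$, and set
\[
R_{j,J}=H_{j,J}-H_{j,J'}-H_{j,J''}.
\]
If $\ell=0$, set $R_{j,J}=H_{j,J}$. For integers $g\ge0$, let $\gamma_\ell$ and $w(g,\ell)$ be the smallest constants such that, for all $J=(u,u+2^\ell]$ of level $\ell$ and all $z\in\D_\ell$, almost surely,
\begin{align*}
|R_{j,J}(z)|&\le\gamma_\ell\,|z|&&\text{for all }j\le u,\\
|H_{j,J}(z)-H_J(z)|&\le w(g,\ell)\,|z|&&\text{for all }j\le u-g.
\end{align*}
By \eqref{small} and \eqref{log} these constants are finite, with $\gamma_0\le2$ and $w(0,0)\le4$. Finally, put
\[
w_\ell=w(2^\ell,\ell),\qquad y_\ell=w_\ell+\gamma_\ell,\qquad\Sigma=\sum_{\ell=0}^Ly_\ell.
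\]
Our aim is to bound $\Sigma$ by a numerical constant. We use repeatedly that $\sum_{i\ge0}2^{-i/2}<7/2$.

\smallskip
{\it Step 1: short gaps.}
The right half of an interval of level $\ell$ lies at distance $2^{\ell-1}$ from its left end. The definition of $R_{j,J}$ therefore gives
\[
w(g,\ell)\le w(g,\ell-1)+w_{\ell-1}+2\gamma_\ell.
\]
Iterating, we get
\begin{equation}\label{gap}
w(2^p,\ell)\le2\sum_{q=p}^\ell y_q\quad(0\le p\le\ell),\qquad w(0,\ell)\le4+2\Sigma.
\end{equation}

{\it Step 2: the interaction of two halves.}
Let $J$ have level $\ell\ge1$. Write $h=2^{\ell-1}$, $J'=(u,v]$ and $J''=(v,v+h]$. Fix $j\le u$ and $z\in\D_\ell$. Put $V=e^{zZ_{J''}}$ and $U_g=\exp(zZ_{(u,v-g]})$ for $0\le g\le h$, so that $U_h=1$. Then
\[
\E_je^{zZ_J}-\E_je^{zZ_{J'}}\,\E_je^{zZ_{J''}}=\sum_{(g,g')}\E_j\big((U_g-U_{g'})(V-\E_jV)\big),
\]
where $(g,g')$ runs over the consecutive pairs of the sequence $0,1,2,4,\ldots,h$. The variable
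\[
U_g-U_{g'}=U_{g'}\big(\exp(zZ_{(v-g',v-g]})-1\big)
\]
is $\G_{v-g}$-measurable. Conditioning on $\G_{v-g'}$ and using \eqref{small} twice gives $\E_j|U_g-U_{g'}|\le2|z|\sqrt{g'-g}$. Moreover, since $j\le v-g$, \eqref{log} gives
\[
|\E_{v-g}V-\E_jV|\le|\E_{v-g}V-\E V|+|\E_jV-\E V|\le4w(g,\ell-1)|z|.
\]
The three Laplace transforms above are within $\varepsilon$ of $1$, so $H_{j,J'}+H_{j,J''}$ is the principal logarithm of the product of the last two. Using \eqref{log} again,
\[
|R_{j,J}(z)|\le16|z|^2\Big(w(0,\ell-1)+\sum_{p=0}^{\ell-2}2^{p/2}w(2^p,\ell-1)\Big).
\]
Inserting \eqref{gap} and $|z|\le\rho_\ell$, and exchanging the sums over $p$ and $q$,
\[
\gamma_\ell\le16\varepsilon\Big(2^{-\ell/2}(4+2\Sigma)+7\sum_{q=0}^{\ell-1}2^{(q-\ell)/2}y_q\Big).
\]
We sum over $\ell\ge1$, using $\sum_{i\ge1}2^{-i/2}<5/2$, and add $\gamma_0$. This gives
\begin{equation}\label{gamma}
\sum_{\ell=0}^L\gamma_\ell\le2+160\varepsilon+360\varepsilon\Sigma\le3+360\varepsilon\Sigma.
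\end{equation}

{\it Step 3: from the imaginary axis to the disc.}
Let $T_dF$ be the Taylor polynomial of degree $d$ of $F$ at $0$. Suppose that $F$ is analytic near $\D_q$ and that $|F(z)|\le\gamma|z|$ on $\D_q$. By Cauchy's estimates, $|F-T_dF|\le(d+1)\gamma\rho_q$ on the boundary. The maximum principle, applied to $(F-T_dF)/z^{d+1}$, gives
\[
|F(z)-T_dF(z)|\le(d+1)\gamma|z|\,(|z|/\rho_q)^d\quad\text{on }\D_q.
\]
Now let $J$ have level $\ell$. By repeated halving, $H_{j,J}$ is the sum of the $R_{j,K}$ over the dyadic subintervals $K$ of $J$. There are $2^{\ell-q}$ of them at each level $q\le\ell$. Hence, for $z\in\D_\ell$,
\begin{equation}\label{taylor}
|H_{j,J}(z)-T_dH_{j,J}(z)|\le(d+1)|z|\sum_{q=0}^\ell2^{(q-\ell)(d/2-1)}\gamma_q.
\end{equation}
Let $j\le u-2^\ell$, and put $\Phi=H_{j,J}-H_J$ and $\overline\gamma_\ell=\sum_{q\le\ell}2^{(q-\ell)/2}\gamma_q$. Write $T_3\Phi(z)=zP(z)$, where $P$ has degree at most $2$. By \eqref{taylor} with $d=3$,
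\[
|\Phi(z)-zP(z)|\le8\overline\gamma_\ell|z|\quad\text{on }\D_\ell.
\]
For imaginary $z\in\D_\ell$, (b) and \eqref{log} give $|\Phi(z)|\le2a_\ell|z|$. So $|P|\le2a_\ell+8\overline\gamma_\ell$ on the imaginary diameter of $\D_\ell$. With $\zeta=z/(\mathrm i\rho_\ell)$, Lagrange's formula reads
\[
P(z)=(1-\zeta^2)P(0)+\frac{\zeta(\zeta+1)}2P(\mathrm i\rho_\ell)+\frac{\zeta(\zeta-1)}2P(-\mathrm i\rho_\ell).
\]
Thus $|P|\le4(2a_\ell+8\overline\gamma_\ell)$ on all of $\D_\ell$, and
\begin{equation}\label{w}
w_\ell\le8a_\ell+40\overline\gamma_\ell.
\end{equation}

{\it Step 4: conclusion.}
Summing \eqref{w} over $\ell$ and using \eqref{gamma},
\[
\Sigma\le8+141\sum_{\ell=0}^L\gamma_\ell\le431+50760\,\varepsilon\Sigma\le431+\Sigma/2.
\]
As $\Sigma$ is finite, $\Sigma\le862$. Then $\sum\gamma_\ell\le6$ by \eqref{gamma}, and $w(0,L)\le1728$ by \eqref{gap}. For $J=(0,2^L]$ we have $T_2H_J(t)=t^2\vv(Z_J)/2$, because $Z_J$ is centered. By \eqref{taylor} with $d=2$,
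\[
\Big|H_{0,J}(t)-\frac{t^2}2\vv(Z_J)\Big|\le\Big(w(0,L)+3\sum_{\ell=0}^L\gamma_\ell\Big)|t|\le1750\,|t|.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{laplace} and \ref{main}}\label{pfmain}

\begin{proof}[Proof of Theorem \ref{laplace}]
Put $c=\varepsilon/(6C_1)$ and $b=3C_1\Delta$, and let $|t|\le c/\Delta$. We choose two block lengths:
\begin{itemize}
\item $m$ is the largest power of $2$ such that $m\le k$ and $\sigma\sqrt m\,|t|\le2c$;
\item $m_0$ is the largest power of $2$ such that $m_0\le m$ and $\sigma\sqrt{m_0}\le2\Delta$.
\end{itemize}
Both exist because $\sigma\le2\Delta$. Let $2^L=m/m_0$. We claim that
\begin{equation}\label{radius}
b|t|\,2^{L/2}\le\varepsilon.
\end{equation}
If $m_0=m$, the left side is at most $3C_1c$. Otherwise $\Delta<\sigma\sqrt{m_0}$ by the maximality of $m_0$, and the left side is at most $3C_1\sigma\sqrt m\,|t|\le6C_1c=\varepsilon$.

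Let $J=(u,u+m]$ be an interval. We apply Proposition \ref{key} to
\[
Z_i=b^{-1}S_{(u+(i-1)m_0,\,u+im_0]},\qquad\G_i=\M_{u+im_0}.
\]
Condition (a) follows from Lemma \ref{expmom}, since $C_1(\sigma\sqrt{rm_0}+\Delta)\le b\sqrt r$ for $r\ge1$. Condition (b) follows from \eqref{H}, applied to the sine and the cosine, with $a_\ell=2b^{-1}2^\ell m_0\delta_{2^\ell m_0}$. By \eqref{dyadic}, $\sum a_\ell\le4\Delta/b\le1$. In view of \eqref{radius} we may evaluate the conclusion at $bt$, and we obtain
\begin{equation}\label{block}
\Big|\ln\E_ue^{tS_J}-\frac{t^2}2\vv(S_J)\Big|\le1750\,b|t|\quad\text{a.s.}
\end{equation}
Let $n_J=|J\cap(0,n]|$. By Proposition \ref{var},
\begin{equation}\label{blockvar}
\frac{t^2}2\big|\vv(S_J)-n_J\sigma^2\big|\le9t^2\Delta\,(2\sigma\sqrt m+18\Delta)\le198\,c\,\Delta|t|\le\Delta|t|.
\end{equation}

Now cover $(0,n]$ by the $q=\lceil n/m\rceil$ intervals $(n-im,n-(i-1)m]$, $1\le i\le q$. Recall that $Y_i=0$ for $i\le0$. Conditioning successively, starting from the rightmost interval, we deduce from \eqref{block} and \eqref{blockvar} that
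\[
\Big|\ln\E e^{tS(f)}-\frac{n\sigma^2t^2}2\Big|\le q\,(5250\,C_1+1)\Delta|t|.
\]
By the maximality of $m$, either $2m>k$ or $m\sigma^2t^2>2c^2$. Hence
\[
q\le\frac{2n}m\le\frac{4n}k+\frac{n\sigma^2t^2}{c^2},
\]
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c,C$ be the constants of Theorem \ref{laplace}. Take
\[
t=\min\Big(\sqrt{\frac{2x}{n\sigma^2}},\frac c\Delta\Big),
\]
with $t=c/\Delta$ if $\sigma=0$. By Markov's inequality, $\P(S(f)\ge y)\le e^{-x}$ as soon as $y\ge t^{-1}(x+\ln\E e^{tS(f)})$. We have
\[
\frac xt\le\sqrt{\frac{n\sigma^2x}2}+\frac{\Delta x}c,\qquad\frac{n\sigma^2t}2\le\sqrt{\frac{n\sigma^2x}2},\qquad n\sigma^2t^2\le2x.
\]
Theorem \ref{laplace} therefore gives
\[
t^{-1}\big(x+\ln\E e^{tS(f)}\big)\le\sqrt{2n\sigma^2x}+\frac{\Delta x}c+C\Delta\Big(2x+\frac nk\Big).
\]
This proves \eqref{B2}, with the constant $1/c+3C$. The case $k=n$ is \eqref{B1} for $x\ge1$. For $0<x<1$, \eqref{B1} is trivial if $\vv(S(f))=0$. Otherwise Cantelli's inequality gives
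\[
\P\Big(S(f)\ge\sqrt{2\vv(S(f))\,x}\Big)\le\frac1{1+2x}\le e^{-x}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{lower}}\label{pflower}
Choose $\beta\ge8$ such that $16A\sqrt{\beta e^{-\beta}}\le1$. Put $\delta_0=1$ and
\[
\eta=8e^{-\beta},\qquad q=\lfloor x/\beta\rfloor,\qquad m=\Big\lfloor\frac n{2q}\Big\rfloor,\qquad\Gamma=\sum_{a=0}^{m-1}\delta_a.
\]
Then $\eta<1/4$ and $\beta q\le x\le2\beta q$. Also $m\ge4n/x-1\ge\lceil n/x\rceil+1$, so that $\Gamma\ge\Delta_{\lceil n/x\rceil}$, and $2qm\le n\le4qm$.

Let $(\xi_s)_{s\in\Z}$ be iid, equal to $1$ and to $-1$ with probability $\eta/(2m)$ each, and to $0$ otherwise. Let $a_t=\min\{a\ge0:\xi_{t-a}\ne0\}$ and
\[
X_t=\tfrac12\,\xi_{t-a_t}\,\delta_{a_t}\,\mathbf 1_{\{a_t<m\}}.
\]
Thus each nonzero innovation starts a decaying pulse of total size $\Gamma/2$, which the next nonzero innovation may interrupt. The process is stationary and centered.

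\smallskip
{\it Dependence.}
Define $X^*$ by replacing $(\xi_s)_{s\le j}$ with an independent copy. If $\xi_s\ne0$ for some $s\in(j,j+r]$, then $X^*_{j+r}=X_{j+r}$. Otherwise both variables are at most $\delta_r/2$ in absolute value. So $|X_{j+r}-X^*_{j+r}|\le\delta_r$ almost surely, and \eqref{MC} holds.

\smallskip
{\it Variance.}
For $j\ge1$ we can write $\sum_{t=1}^jX_t=\sum_s\xi_sb_s$, where the $b_s$ are functions of $(|\xi_i|)_{i\in\Z}$ and
\[
0\le b_s\le\overline b_s:=\tfrac12\sum_{1\le t\le j,\ 0\le t-s<m}\delta_{t-s}.
\]
Here $\overline b_s\le\Gamma/2$ and $\sum_s\overline b_s=j\Gamma/2$. Given $(|\xi_i|)$, the signs are independent and symmetric. Hence $\sigma_j^2(f)\le\eta\Gamma^2/(4m)$ for all $j$, and
\begin{equation}\label{lowvar}
A\sqrt{nx\sup\nolimits_j\sigma_j^2(f)}\le Aq\Gamma\sqrt{2\beta\eta}\le q\Gamma/4.
\end{equation}

{\it Deviation.}
Let $E$ be the following event: each of the $q$ intervals $(2(i-1)m,2im]$, $1\le i\le q$, contains exactly one nonzero innovation, which lies in its first half and equals $1$. Then
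\[
\P(E)=\Big(\frac\eta2\Big(1-\frac\eta m\Big)^{2m-1}\Big)^q>(\eta/4)^q.
\]
On $E$ these $q$ pulses are complete, and they contribute $q\Gamma/2$ to $S(f)$. Given $E$, the contribution of the other innovations is symmetric. Therefore
\[
\P\big(S(f)\ge q\Gamma/2\big)>\tfrac12(\eta/4)^q\ge e^{-\beta q}\ge e^{-x}.
\]
Since $q\Gamma/4\ge\Delta_{\lceil n/x\rceil}\,x/(8\beta)$, the theorem follows from \eqref{lowvar}. \qed

\end{document}
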